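\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cnorm}{c_{\mathsf{norm}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Graph Matrix Norm Bounds by Comparison:\\ from Random Regular Graphs back to i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Xu's norm bounds for graph matrices on random $d$-regular graphs. A two-step recursion shows that a product of $j$ distinct normalized edge variables has expectation at most $(Cj/n)^{j/2}$ in absolute value. It follows that the trace moments of every graph matrix are dominated by those on a slightly denser \ER\ graph. What remains is the count for independent edges and a lemma on deleting edges from a shape.

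The proof covers all $1\le d\le n/1000$, and its bound is at least as strong as the estimate on which Xu's argument rests. The printed statement of Xu's theorem omits some lower-order factors present in that estimate and does not exclude multiple edges. We show that it is false without these corrections.
\end{abstract}

\section{Introduction}

The random $d$-regular graph $G_d(n)$ and the \ER\ graph $G(n,\frac dn)$ behave alike in many respects, and one would like spectral arguments for the second to carry over to the first. Many such arguments, notably Sum-of-Squares lower bounds, depend on norm bounds for \emph{graph matrices}. These are matrices whose entries are polynomials in the edge variables, specified by a small graph called a shape. Xu \cite{Xu24} showed that the \ER\ bounds survive on $G_d(n)$, except for an extra factor $\sqrt n$ for each tree component of the shape that floats free of the boundary.

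The difficulty is that an edge used only once in a trace expansion no longer has mean zero. Xu imports an estimate for such edges from Sarid \cite{Sar22}. He then extends the block-value method of \cite{KPX24}, with five kinds of steps and a charging argument that repairs the vertex separator.

We remove regularity \emph{before} counting any walks. An inequality between expectations replaces $G_d(n)$ by a graph with independent edges, in which an edge used once is again harmless. No step labels or charging schemes are needed, and we do not use Sarid's estimate or any earlier graph matrix bound.

\paragraph{Previous Works on Graph Matrices}
Norm bounds in terms of vertex separators were proved for dense inputs in \cite{BHK19,AMP20} and for sparse inputs in \cite{JPRTX}. Proofs by matrix concentration appear in \cite{RT22,TW24,BLNvH}. All of these assume independent inputs. Our Lemma~\ref{lem:iid} is the argument of \cite{AMP20,JPRTX}, written out to keep track of the lower-order factors. The form of the main theorem, and the idea that an edge used once is worth $n^{-1/2}$ and can pay for a vertex, come from \cite{Xu24}.

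\paragraph{Previous Works on Edge Correlations in Regular Graphs}
Male and P\'ech\'e \cite{MP14} used switchings to obtain the decay $n^{-1/2}$ per edge for a fixed set of edges. Sah and Sawhney \cite{SS22} estimated such expectations in the dense case by contour integration. Sarid \cite{Sar22} treated closed walks of length $\log n\ll k\ll d^{1/10}$, through a Fourier analysis of the recursions of Liebenau and Wormald \cite{LW17}.

Our two inputs, the degree constraint and invariance under a switching, are standard; see for instance \cite{BHKY20,He22}. Lemma~\ref{lem:crude} is a classical switching estimate in the style of McKay \cite{McK81}. To our knowledge, the maximum principle that combines them (Proposition~\ref{prop:fourier}) and the resulting comparison (Proposition~\ref{prop:compare}) are new. The comparison resembles the upper half of the Kim--Vu sandwich \cite{KV04}, but it applies to polynomials in centered variables, which need not be monotone.

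\paragraph{The Distribution $G_d(n)$}
Throughout, $nd$ is even, $1\le d\le n/1000$, and $G_d(n)$ is the uniform distribution on simple $d$-regular graphs on $[n]$.

\subsection{Our Results, Informally}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Up to lower-order factors, the graph matrix norm bound for $G(n,\frac dn)$ holds for $G_d(n)$, after multiplying by $\sqrt n$ for each floating tree that avoids the separator.
\end{theorem}

Section~\ref{sec:main} compares the precise statement with that of \cite{Xu24}, and Appendix~\ref{app} shows why the latter has to be corrected. We do not revisit the Sum-of-Squares application in \cite{Xu24}.

\section{Norm Bounds on Random Regular Graphs}

\subsection{Preliminaries on Shapes and Characters}

Put $p=d/n$ and
\[
\sigma=\sqrt{p(1-p)},\qquad \theta=\sqrt{\frac{1-p}{p}},\qquad \gamma=\theta-\frac1\theta .
\]
Then $1\le\theta\le p^{-1/2}$ and $0\le\gamma\le\theta$.

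\begin{definition}[Characters]
For $e\in\binom{[n]}2$, let $A_e$ be the indicator of $e\in G$, and let $\chi_e=(A_e-p)/\sigma$. For a set $H$ of pairs, $\chi_H=\prod_{e\in H}\chi_e$.
\end{definition}

Since $\chi_e$ takes only the values $\theta$ and $-1/\theta$,
\begin{equation}\label{eq:square}
\chi_e^2=1+\gamma\chi_e .
\end{equation}

\begin{definition}[Shape and graph matrix]
A \emph{shape} $\tau$ is a simple graph $(V(\tau),E(\tau))$ with $V(\tau)\neq\emptyset$, together with two ordered tuples $U_\tau,V_\tau$ of vertices, its \emph{boundaries}. The boundaries may overlap or be empty. The \emph{graph matrix} $M_\tau$ has rows and columns indexed by tuples of distinct elements of $[n]$, and
\[
M_\tau[\mathbf a,\mathbf b]=\sum_{\substack{\psi:V(\tau)\to[n]\text{ injective}\\ \psi(U_\tau)=\mathbf a,\ \psi(V_\tau)=\mathbf b}}\chi_{\psi(E(\tau))}.
\]
\end{definition}

\begin{definition}[Separators, isolated vertices, floating components]
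A set $S\subseteq V(\tau)$ is a \emph{separator} if it meets every path from $U_\tau$ to $V_\tau$. One-vertex paths count, so $U_\tau\cap V_\tau\subseteq S$. We write $E(S)$ for the edges with both ends in $S$.

The set $I(\tau)$ of \emph{isolated} vertices consists of the vertices of degree zero outside $U_\tau\cup V_\tau$. A component is \emph{floating} if it has an edge and avoids $U_\tau\cup V_\tau$. We write $f(S)$ for the number of floating components that are trees and are disjoint from $S$.
\end{definition}

\subsection{Main Theorems}\label{sec:main}

\begin{theorem}[Short form, without floating components]\label{thm:short}
Fix a shape $\tau$ with no floating component. With probability $1-o(1)$ over $G\sim G_d(n)$,
\[
\|M_\tau\|\le(\log n)^{O(1)}\max_{S\text{ separator}}\sqrt n^{\,|V(\tau)\setminus S|+|I(\tau)|}\,\theta^{|E(S)|}.
\]
\end{theorem}

\begin{theorem}[Full form]\label{thm:main}
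Let $\tau$ be a shape and $q\ge1$ an integer with $q\,(|V(\tau)|+|E(\tau)|)\le n/40$. Put $q_\tau=2q|V(\tau)|$, $b_\tau=\frac12(|U_\tau|+|V_\tau|)$, $\cnorm=512$, and
\[
B_q(\tau)=\max_{S\text{ separator}}\ (2\sqrt{nq_\tau})^{|V(\tau)\setminus S|}\cdot\theta^{|E(S)|}\cdot\sqrt n^{\,|I(\tau)|+f(S)}\cdot\cnorm^{|E(\tau)|}\cdot q_\tau^{\,|S|-b_\tau}.
\]
Then
\begin{equation}\label{eq:main}
\E_{G\sim G_d(n)}\Tr\big((M_\tau M_\tau^\top)^q\big)\le n^{|U_\tau|}\,B_q(\tau)^{2q}.
\end{equation}
In particular, let $0<\epsilon\le1$. The left side is at most $((1+\epsilon)B_q(\tau))^{2q}$ whenever $q\ge\epsilon^{-1}|U_\tau|\log n$, and
$\Pr[\|M_\tau\|>(1+\epsilon)B_q(\tau)]\le n^{|U_\tau|}\mathrm e^{-\epsilon q}$.
\end{theorem}

\paragraph{Comparison with Xu's Statement}
We refer to the arXiv version of November 2024. Theorem~2.10 there assumes $\log^{10}n\ll d=o(n)$, $q<d^{1/10}$, and $|V(\tau)|\le n^\delta$ for some $\delta>0$. Theorem~\ref{thm:main} covers this whole range for any $\delta<9/20$. The bound printed there is
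\begin{equation}\label{eq:printed}
B^\circ_q(\tau)=\max_{S\text{ separator}}\ (\sqrt n\,q)^{|V(\tau)\setminus S|}\cdot\theta^{|E(S)|}\cdot\sqrt n^{\,|I(\tau)|+f(S)}\cdot c^{|E(\tau)|}
\end{equation}
for a constant $c$. (As in Xu's proof, a floating component with a cycle contributes a factor $1$.) Our statement departs from this one in three ways. In each case, the printed statement is false.
\begin{enumerate}
\item We have the factor $q_\tau^{|S|-b_\tau}$. It cannot be dropped, even for a shape with four vertices (Example~\ref{ex:sep}).
\item We have $2\sqrt{q_\tau}$ in place of $q$. This is at most $q$ when $8|V(\tau)|\le q$. For large shapes, a dependence on $|V(\tau)|$ is unavoidable (Example~\ref{ex:star}).
\item Our shapes are simple. The bound fails for a double edge (Example~\ref{ex:multi}). A shape with multiple edges must first be expanded into simple ones by \eqref{eq:square}, as in \cite{JPRTX}.
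\end{enumerate}
Thus \eqref{eq:printed} follows verbatim when $8|V(\tau)|\le q$ and the maximum in $B_q(\tau)$ is attained with $|S|\le b_\tau$.

The first two corrections are already present in Xu's proof. Its key estimate, the last lemma of \cite[Section~2.8]{Xu24}, has the factors $(\sqrt n\,q_\tau)^{|V(\tau)\setminus S|}$ and $q_\tau^{|S\setminus(U_\tau\cap V_\tau)|}$, and a further power of $q_\tau$ for excess edges. We have $|S|-b_\tau\le|S\setminus(U_\tau\cap V_\tau)|$, and $2\sqrt{q_\tau}\le q_\tau$ for $q\ge2$. So, up to the value of $\cnorm$, our bound is at least as strong for every shape.

\subsection{Bounding Edge Values: where regularity enters}

In this subsection $G\sim G_d(n)$ and $\mu(H)=\E\chi_H$. Let $\mu_j$ be the maximum of $|\mu(H)|$ over all graphs $H$ on $[n]$ with $j$ edges. Let $\ell_j$ be the same maximum over those $H$ that have a vertex of degree one. Thus $\mu_0=1$, and we set $\mu_{-1}=0$.

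We begin with a bound that uses no cancellation.

\begin{lemma}[Crude bound]\label{lem:crude}
For $0\le j\le n/20$ we have $\mu_j\le(4\sqrt p)^j$.
\end{lemma}

\begin{proof}
Let $F$ be a set of at most $n/20$ pairs, and let $vx\notin F$. Take a $d$-regular graph $G\supseteq F\cup\{vx\}$. Choose an ordered pair $(w,y)$ with $wy\in G\setminus F$, such that $w$ is outside the closed neighborhood of $x$ and $y$ is outside that of $v$. There are at least $nd-2|F|-2d(d+1)\ge nd/2$ choices.

Replacing $vx,wy$ by $xw,yv$ gives a $d$-regular graph containing $F$. Each such graph arises at most $d^2$ times, since in it $w$ is a neighbor of $x$ and $y$ is a neighbor of $v$. Hence $\Pr[F\cup\{vx\}\subseteq G]\le2p\Pr[F\subseteq G]$, and by induction $\Pr[F\subseteq G]\le(2p)^{|F|}$. For $H$ with $j$ edges, expanding the product gives
\[
|\mu(H)|\le\sigma^{-j}\,\E\prod_{e\in H}(A_e+p)\le(3p/\sigma)^j\le(4\sqrt p)^j.\qedhere
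\]
\end{proof}

Cancellation comes from two exact identities. The degree constraint removes a leaf, and a switching creates one.

\begin{lemma}[Recursions]\label{lem:rec}
For $1\le j\le n/20$,
\begin{align}
\ell_j&\le\frac{4j}{n}\big(\mu_{j-2}+\theta\mu_{j-1}+\mu_j\big),\label{eq:leaf}\\
\mu_j&\le3\ell_j+2\theta\ell_{j+1}+4\mu_{j+2}.\label{eq:switch}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:leaf}, write $H=H_0\cup\{xw\}$, where $w$ has degree one and $H_0$ has $j-1$ edges. Let $T$ consist of $x$ and the vertices touched by $H_0$, so that $w\notin T$ and $|T|\le2j$. By regularity, $\sum_{z\ne x}\chi_{xz}=p/\sigma=1/\theta$. Multiply by $\chi_{H_0}$ and take expectations. By symmetry each $z\notin T$ contributes $\mu(H)$, so
\[
(n-|T|)\,\mu(H)=\frac{\mu(H_0)}{\theta}-\sum_{z\in T\setminus\{x\}}\E[\chi_{xz}\chi_{H_0}].
\]
A term with $xz\notin H_0$ is at most $\mu_j$ in absolute value. There are at most $j-1$ terms with $xz\in H_0$, and by \eqref{eq:square} each equals $\mu(H_0\setminus\{xz\})+\gamma\mu(H_0)$. Therefore
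$\frac n2|\mu(H)|\le2j\mu_j+j\mu_{j-2}+j\theta\mu_{j-1}$, which gives \eqref{eq:leaf}.

For \eqref{eq:switch}, write $H=H_0\cup\{vx\}$, where $H_0$ has $j-1$ edges. Fix two vertices $w,y$ not touched by $H$. Number the pairs $vx,xw,wy,yv$ as $1,2,3,4$, and set
\[
X=A_1A_3(1-A_2)(1-A_4)-A_2A_4(1-A_1)(1-A_3).
\]
Exchanging the edges $1,3$ for the edges $2,4$ is a bijection from the $d$-regular graphs with $X=1$ to those with $X=-1$. It preserves $\chi_{H_0}$, so $\E[X\chi_{H_0}]=0$. Now substitute $A_i=p(1+\theta\chi_i)$ and $1-A_i=(1-p)(1-\chi_i/\theta)$. Using $\theta+1/\theta=1/\sigma$, we get
\[
\sigma^{-3}X=\chi_1+(\chi_3-\chi_2-\chi_4)+\gamma(\chi_1\chi_3-\chi_2\chi_4)+\chi_2\chi_4(\chi_1+\chi_3)-\chi_1\chi_3(\chi_2+\chi_4).
\]
Multiply by $\chi_{H_0}$ and take expectations. The first term gives $\mu(H)$. In each of the other three linear terms, and in both quadratic terms, $w$ or $y$ has degree one. These contribute at most $3\ell_j+2\theta\ell_{j+1}$ in absolute value. The four cubic terms contribute at most $4\mu_{j+2}$.
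\end{proof}

The recursions involve larger graphs as well as smaller ones, so we cannot use induction on $j$. We look instead at the value of $j$ where the desired bound fails worst.

\begin{proposition}[Decay of edge products]\label{prop:fourier}
For $1\le j\le n/20$ we have $\mu_j\le(2000j/n)^{j/2}$.
\end{proposition}

\begin{proof}
Put $\omega_j=(2000j/n)^{j/2}$ and $\omega_0=1$. Choose $0\le j\le n/20$ maximizing $\mu_j/\omega_j$, and suppose that this ratio exceeds $1$. Then $j\ge1$. Let $\beta=\sqrt{2000j/n}$, so that $\omega_j=\beta^j$. Lemma~\ref{lem:crude} forces $\beta<4\sqrt p$. In particular $\beta<1$ and $\theta\beta<4$. Also $j<d/125$, so $j+2\le n/20$.

Let $i\in\{1,2\}$. We have $\omega_{j-i}\le\beta^{j-i}$ when $j\ge i$, and
$\omega_{j+i}=\beta^{j+i}(1+i/j)^{(j+i)/2}\le(3\beta)^i\omega_j$.
By the choice of $j$, it follows that
\[
\mu_{j-i}\le\beta^{-i}\mu_j,\qquad\mu_{j+i}\le(3\beta)^i\mu_j .
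\]
Apply \eqref{eq:leaf} at $j$ and at $j+1$, using $4j/n=\beta^2/500$ and $4(j+1)/n\le\beta^2/250$:
\[
\ell_j\le\frac{1+\theta\beta+\beta^2}{500}\,\mu_j\le0.012\,\mu_j,\qquad
\theta\ell_{j+1}\le\frac{\theta\beta+(\theta\beta)^2+3\theta\beta^3}{250}\,\mu_j\le0.128\,\mu_j .
\]
Moreover $\mu_{j+2}\le9\beta^2\mu_j\le144p\,\mu_j\le0.144\,\mu_j$. Now \eqref{eq:switch} gives
$\mu_j\le(0.036+0.256+0.576)\,\mu_j=0.868\,\mu_j$.
This is impossible, as $\mu_j>0$.
\end{proof}

The next statement is all that the rest of the proof needs from $G_d(n)$.

\begin{proposition}[Comparison with independent edges]\label{prop:compare}
Let $1\le Q\le n/20$, and set
\[
\eta=\min\big\{\sqrt{2000Q/n},\,4\sqrt p\big\},\qquad p'=p+\eta\sigma\in[p,5p].
\]
If $P$ is a polynomial in the variables $\chi_e$ with nonnegative coefficients and degree at most $Q$, then
\[
\big|\E_{G\sim G_d(n)}P\big|\le\E_{G\sim G(n,p')}P .
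\]
On both sides, $\chi_e$ denotes $(A_e-p)/\sigma$.
\end{proposition}

\begin{proof}
Since $\gamma\ge0$, repeated use of \eqref{eq:square} writes $P=\sum_{|H|\le Q}c_H\chi_H$ with all $c_H\ge0$. By Lemma~\ref{lem:crude} and Proposition~\ref{prop:fourier}, $|\mu(H)|\le\eta^{|H|}$ for each such $H$. Under $G(n,p')$ the $\chi_e$ are independent with mean $\eta$, so $\chi_H$ has mean exactly $\eta^{|H|}$.
\end{proof}

\subsection{Bounding Vertex Factors: the edges are now i.i.d.}

For a parameter $\lambda\ge1$ and a set $S\subseteq V(\tau)$, write
\[
\val(\tau,S)=\lambda^{|V(\tau)\setminus S|+|I(\tau)|}\,\theta^{|E(S)|}.
\]
Also put $h=|V(\tau)|-b_\tau$. Let $\chi'_e$, $\sigma'$, $\theta'$ and $M'_\tau$ be defined with $p'$ in place of $p$.

\begin{lemma}[Independent edges]\label{lem:iid}
Let $p\le p'\le\frac12$, $\ 2q|V(\tau)|\le Q\le n$, and $\lambda=\sqrt{n/Q}$. Then
\[
\E_{G\sim G(n,p')}\Tr\big((M'_\tau M_\tau'^\top)^q\big)\le n^{|U_\tau|}\Big((2Q)^h\max_{S\text{ separator}}\val(\tau,S)\Big)^{2q}.
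\]
\end{lemma}

\begin{proof}
The trace is the sum of $\prod_i\chi'_{\psi_i(E(\tau))}$ over all \emph{walks}. A walk is a sequence of injections $\psi_1,\dots,\psi_{2q}:V(\tau)\to[n]$, called \emph{blocks}, such that $\psi_i$ and $\psi_{i+1}$ agree on $V_\tau$ for odd $i$ and on $U_\tau$ for even $i$. Here $\psi_{2q+1}=\psi_1$. Let $Z=\psi_1(U_\tau)$, and let $r$ be the number of labels outside $Z$ that the walk uses.

\emph{Counting walks.} Choose $\psi_1$ on $U_\tau$ first, in at most $n^{|U_\tau|}$ ways. A non-boundary vertex then needs $2q$ labels, and a vertex in exactly one boundary needs at most $q$. So at most $2qh$ labels remain, and we choose them one at a time. Each is one of at most $Q$ old labels or one of at most $n$ new ones. Giving a new label the weight $\lambda^{-2}=Q/n$, we obtain
\[
\sum_{\text{walks}}\lambda^{-2r}\le n^{|U_\tau|}(2Q)^{2qh}.
\]
It therefore suffices to find, for each walk with nonzero expectation, separators $S_1,\dots,S_{2q}$ with
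\begin{equation}\label{eq:walk}
\lambda^{2r}\,\Big|\E\prod_i\chi'_{\psi_i(E(\tau))}\Big|\le\prod_i\val(\tau,S_i).
\end{equation}

\emph{Finding the separators.} In such a walk, every labeled edge occurs in at least two blocks. Let $X_i$ be the set of $v\in V(\tau)$ such that $\psi_i(v)$ lies in $Z$ or occurs in an earlier block. Define $Y_i$ in the same way with later blocks, and put $S_i=X_i\cap Y_i$.

One boundary lies in $X_i$ and the other in $Y_i$. Every edge of $\tau$ lies inside $X_i$ or inside $Y_i$. On a path from the first boundary to the second, the last vertex in $X_i$ is therefore also in $Y_i$. Hence $S_i$ is a separator. The same two facts show that every vertex outside $X_i\cup Y_i$ is isolated.

Each label outside $Z$ has one first block and one last block, so
\[
2r=\sum_i\big(|V(\tau)\setminus X_i|+|V(\tau)\setminus Y_i|\big)\le\sum_i\big(|V(\tau)\setminus S_i|+|I(\tau)|\big).
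\]
Finally, $|\chi'_e|\le\theta'\le\theta$ and $\E(\chi'_e)^2=1$. So an edge occurring $t\ge2$ times contributes a factor of at most $\theta^{t-2}$ to the expectation. Each of its $t-2$ middle occurrences is an edge of $E(S_i)$ in the corresponding block. This proves \eqref{eq:walk}.
\end{proof}

\subsection{Deleting Edges from a Shape: where floating trees enter}

For $F\subseteq E(\tau)$, let $\tau-F$ be the shape with the same vertices and boundaries and with the edges of $F$ removed. Each deleted edge will come with a factor $1/\lambda$. This makes up for the deletion except when a whole floating tree disappears.

\begin{lemma}[Edge deletion]\label{lem:delete}
Let $\lambda\ge1$ and $F\subseteq E(\tau)$. For each separator $S$ of $\tau-F$ there is a separator $S'$ of $\tau$ with
\[
\lambda^{-|F|}\,\val(\tau-F,S)\le\lambda^{f(S')}\,\val(\tau,S'),
\]
where $f$ refers to $\tau$.
\end{lemma}

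\begin{proof}
Let $J=I(\tau-F)\setminus I(\tau)$ be the set of newly isolated vertices. We may assume $S\cap J=\emptyset$, since removing $J$ from $S$ leaves a separator of $\tau-F$ and does not decrease its value. Let $C$ range over the components of the graph formed by the edges of $F$. These components cover $J$. Call the vertices of $C$ outside $J$ its \emph{terminals}. Form $S'$ by adding to $S$ all terminals but one of each $C$ that has a terminal.

Consider a path in $\tau$ from $U_\tau$ to $V_\tau$. If it uses no edge of $F$, it meets $S$. Otherwise, take a maximal subpath made of edges of $F$. Each of its two ends is a boundary vertex or meets an edge outside $F$. The ends are thus distinct terminals of one $C$, and one of them is in $S'$. Hence $S'$ is a separator of $\tau$.

If $C$ has a terminal, it contains at most $|V(C)|-1\le|E(C)|$ vertices of $J\cup(S'\setminus S)$. If not, $C$ is a floating component of $\tau$ disjoint from $S'$. It then has at most $|E(C)|$ vertices, or $|E(C)|+1$ if it is a tree. Summing over $C$ gives
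\[
|J|+|S'\setminus S|\le|F|+f(S').
\]
This is the required inequality for the exponents of $\lambda$. The exponent of $\theta$ does not decrease, because $S\subseteq S'$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=|V(\tau)|$, $m=|E(\tau)|$, $Q=2q(k+m)\le n/20$, and $\lambda=\sqrt{n/Q}$. Take $\eta$ and $p'$ from Proposition~\ref{prop:compare}. For a matrix $M$ depending on $G$, write
\[
\|M\|_{2q}=\Big(\E_{G\sim G(n,p')}\Tr\big((MM^\top)^q\big)\Big)^{1/2q}.
\]
This is the $L^{2q}$ norm of a Schatten norm, so it satisfies the triangle inequality. The trace $\Tr((M_\tau M_\tau^\top)^q)$ is a polynomial in the $\chi_e$ with nonnegative coefficients and degree $2qm\le Q$. By Proposition~\ref{prop:compare}, the left side of \eqref{eq:main} is at most $\|M_\tau\|_{2q}^{2q}$.

We have $\chi_e=\eta+\rho\chi'_e$, where $\eta\le\sqrt{2000}/\lambda$ and $\rho=\sigma'/\sigma\le\sqrt5$. Expanding each edge of $\tau$ gives
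\[
M_\tau=\sum_{F\subseteq E(\tau)}\eta^{|F|}\rho^{m-|F|}\,M'_{\tau-F}.
\]
Apply the triangle inequality, then Lemma~\ref{lem:iid} to each $\tau-F$, then Lemma~\ref{lem:delete}. Since $\sqrt{2000}+\sqrt5<47$,
\begin{equation}\label{eq:final}
\|M_\tau\|_{2q}\le n^{|U_\tau|/2q}\cdot47^m(2Q)^h\max_{S\text{ separator}}\lambda^{|V(\tau)\setminus S|+|I(\tau)|+f(S)}\,\theta^{|E(S)|}.
\end{equation}

It remains to put \eqref{eq:final} in the stated form. Take a maximizing $S$. We may assume that it contains no vertex of degree zero outside $U_\tau\cap V_\tau$, since such a vertex can be removed. Then $h\le k-|U_\tau\cap V_\tau|\le2m+|V(\tau)\setminus S|$. Also $Q^h=q_\tau^h(1+m/k)^h\le q_\tau^h\,\mathrm e^m$. Hence
\[
(2Q)^h\le(4\mathrm e)^m\,(2q_\tau)^{|V(\tau)\setminus S|}\,q_\tau^{\,|S|-b_\tau}.
\]
As $\lambda\le\sqrt{n/q_\tau}\le\sqrt n$ and $47\cdot4\mathrm e<512$, the right side of \eqref{eq:final} is at most $n^{|U_\tau|/2q}B_q(\tau)$. This proves \eqref{eq:main}.

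The last two assertions follow from $(1+\epsilon)^{2q}\ge\mathrm e^{\epsilon q}$, the bound $\|M_\tau\|^{2q}\le\Tr((M_\tau M_\tau^\top)^q)$, and Markov's inequality.
\end{proof}

Theorem~\ref{thm:short} is the case $q=\lceil\log^2n\rceil$, $\epsilon=1$. More generally, if $q\gg(1+|U_\tau|)\log n$, then $\|M_\tau\|\le(1+o(1))B_q(\tau)$ with probability $1-o(1)$.

\begin{thebibliography}{BHKY20}\small

\bibitem[AMP20]{AMP20} K.~Ahn, D.~Medarametla, and A.~Potechin. Graph matrices: norm bounds and applications. arXiv:1604.03423.

\bibitem[BHK+19]{BHK19} B.~Barak, S.~Hopkins, J.~Kelner, P.~Kothari, A.~Moitra, and A.~Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. \emph{SIAM J. Comput.} 48, 2019.

\bibitem[BHKY20]{BHKY20} R.~Bauerschmidt, J.~Huang, A.~Knowles, and H.-T.~Yau. Edge rigidity and universality of random regular graphs of intermediate degree. \emph{Geom. Funct. Anal.} 30, 2020.

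\bibitem[BLNH25]{BLNvH} A.~Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, and R.~van Handel. Matrix chaos inequalities and chaos of combinatorial type. arXiv:2412.18468.

\bibitem[He22]{He22} Y.~He. Spectral gap and edge universality of dense random regular graphs. arXiv:2203.07317.

\bibitem[JPR+21]{JPRTX} C.~Jones, A.~Potechin, G.~Rajendran, M.~Tulsiani, and J.~Xu. Sum-of-squares lower bounds for sparse independent set. \emph{FOCS} 2021. arXiv:2111.09250.

\bibitem[KPX24]{KPX24} P.~Kothari, A.~Potechin, and J.~Xu. Sum-of-squares lower bounds for independent set on ultra-sparse random graphs. \emph{STOC} 2024.

\bibitem[KV04]{KV04} J.~H.~Kim and V.~Vu. Sandwiching random graphs: universality between random graph models. \emph{Adv. Math.} 188, 2004.

\bibitem[LW17]{LW17} A.~Liebenau and N.~Wormald. Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph. arXiv:1702.08373.

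\bibitem[McK81]{McK81} B.~McKay. Subgraphs of random graphs with specified degrees. \emph{Congr. Numer.} 33, 1981.

\bibitem[MP14]{MP14} C.~Male and S.~P\'ech\'e. Uniform regular weighted graphs with large degree: Wigner's law, asymptotic freeness and graphons limit. arXiv:1410.8126.

\bibitem[RT22]{RT22} G.~Rajendran and M.~Tulsiani. Concentration of polynomial random matrices via Efron--Stein inequalities. arXiv:2209.02655.

\bibitem[Sar22]{Sar22} A.~Sarid. The spectral gap of random regular graphs. arXiv:2201.02015.

\bibitem[SS22]{SS22} A.~Sah and M.~Sawhney. Subgraph distributions in dense random regular graphs. arXiv:2209.00734.

\bibitem[TW24]{TW24} M.~Tulsiani and J.~Wu. Simple norm bounds for polynomial random matrices via decoupling. arXiv:2412.07936.

\bibitem[Xu24]{Xu24} J.~Xu. Switching graph matrix norm bounds: from i.i.d.\ to random regular graphs. arXiv:2411.14314, November 2024. Conference version in \emph{CCC} 2025, LIPIcs 339, article 11.

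\end{thebibliography}

\appendix
\section{Deferred Examples: the Corrections Are Necessary}\label{app}

Nothing here is used in the proof above. Take $d\sim n^{1/4}$ even and $q=\lceil\log^a n\rceil$, where $a>1$ is an arbitrarily large constant. These parameters lie in the range of \cite[Theorem~2.10]{Xu24}. In each example, $(\E\Tr((M_\tau M_\tau^\top)^q))^{1/2q}$ exceeds $B^\circ_q(\tau)$ by an unbounded factor, whatever the constant $c$ in \eqref{eq:printed}.

\begin{example}[Vertices in the separator]\label{ex:sep}
Let $U_\tau=V_\tau=(u_1,u_2,u_3)$, and let a fourth vertex be joined to all three. Then $B^\circ_q(\tau)=c^3\max\{\sqrt n\,q,\theta^3\}=c^3\theta^3$.

Put $s=\lceil q/\log n\rceil$, and fix a copy $F$ of $K_{3,s}$ on $[n]$. Since $A_e=p(1+\theta\chi_e)$, Proposition~\ref{prop:fourier} gives, for large $n$,
\[
\Pr[F\subseteq G]\ge p^{3s}\Big(2-\big(1+\theta\sqrt{6000s/n}\big)^{3s}\Big)=(1-o(1))\,p^{3s}\ge\mathrm e^{-6q}.
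\]
On this event, let $i_1,i_2,i_3$ be the small side of $F$. The corresponding diagonal entry of $M_\tau$ is
\[
\sigma^{-3}\sum_{z\notin\{i_1,i_2,i_3\}}\ \prod_{t=1}^3(A_{i_tz}-p)\ \ge\ \sigma^{-3}(s-3pd-np^3)\ \ge\ (s-1)\theta^3 .
\]
So the $2q$-th root of the expected trace is $\Omega(\theta^3q/\log n)$. For this shape, Theorem~\ref{thm:main} gives $O(\theta^3q)$.
\end{example}

\begin{example}[Large shapes]\label{ex:star}
Let $\tau$ be a star with $k$ leaves whose center forms both boundaries. Then $B^\circ_q(\tau)=(c\sqrt n\,q)^k$. By regularity, $M_\tau$ is a deterministic multiple $m_k$ of the identity, with $m_0=1$. Multiplying by $\sum_{z\neq x}\chi_{xz}=1/\theta$ and using \eqref{eq:square} gives
\[
m_{k+1}=(1/\theta-k\gamma)\,m_k-k(n-k)\,m_{k-1}.
\]
Put $\alpha_k=|m_k|/\sqrt{k!\,n^k}$. For $1\le k\le d$, the recurrence yields
\[
(1-k/n)\,\alpha_{k-1}\le\sqrt2\,\alpha_{k+1}+\sqrt{k/d}\;\alpha_k,
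\]
so $\max\{\alpha_k,\alpha_{k+1}\}\ge\alpha_{k-1}/3$. Hence, of any two consecutive values of $k\le d$, one has $\alpha_k\ge3^{-k}$ and thus $|m_k|\ge(\sqrt{kn}/5)^k$. Now take such a $k\in\{q^3,q^3+1\}$.
\end{example}

\begin{example}[Multiple edges]\label{ex:multi}
Let $\tau$ be a double edge from $U_\tau=(u)$ to $V_\tau=(v)$. The off-diagonal entries of $M_\tau$ are $\chi_{ij}^2$, so each row sums to at least $d\theta^2=(1-p)n$. Thus $\|M_\tau\|\ge(1-p)n$, while $B^\circ_q(\tau)=c^2\max\{\sqrt n\,q,\theta^2\}=o(n)$.
\end{example}

\end{document}
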